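\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,fullpage,xcolor}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cdef}[1]{\textsf{{\color{blue}#1}}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Ht}{\mathrm{Ht}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\ev}{ev}
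\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tate}{Tate}

\title{Congruences between elliptic curves of bounded height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Does the $N$-torsion of a typical elliptic curve determine the curve? Two
elliptic curves over $\QQ$ are called congruent modulo $N$ if their $N$-torsion
subgroups are isomorphic Galois modules. We prove that almost every curve of
height at most $X$ admits no congruence, to any modulus $N\geq3$, with another
curve of height at most $X^{3-\varepsilon}$. The exponent $3$ is best possible.

For a prime modulus $p\geq5$ we raise the exponent to $(p^2-1)/(4\log p)$. Under
the $abc$ conjecture, it follows that almost every elliptic curve is determined
among \emph{all} elliptic curves by its $p$-torsion, for each $p\geq11$.
Unconditionally, we obtain asymptotic formulas for the number of mod $N$
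representations, and of $p$-division fields, that come from curves of bounded
height.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Elliptic curves are the basic source of two-dimensional Galois representations.
Every elliptic curve $E/\QQ$ has a unique equation $y^2=x^3+Ax+B$ with
$A,B\in\ZZ$ such that no prime $\ell$ satisfies both $\ell^4\mid A$ and
$\ell^6\mid B$. Its \cdef{height} is $\Ht(E)\coloneqq\max(4|A|^3,27B^2)$. The set
$\EE(X)$ of curves of height at most $X$ has size
\[
 |\EE(X)|\sim c\,X^{5/6},\qquad c\coloneqq\frac{2^{4/3}}{3^{3/2}\,\zeta(10)}.
\]
Each curve gives a Galois module $E[N]$ and a division field $\QQ(E[N])$, but
different curves may give the same ones. For $N\leq5$, every module that occurs
does so infinitely often. Our first result counts the modules and the fields
without multiplicity.

\begin{theorem}\label{thm:count}
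Let $N\geq3$ be an integer and let $p$ be an odd prime. As $X\to\infty$,
\[
 \#\bigl(\{E[N]:E\in\EE(X)\}/{\cong}\bigr)\sim c\,X^{5/6}
 \qquad\text{and}\qquad
 \#\{\QQ(E[p]):E\in\EE(X)\}\sim\frac{c}{1+p^{-5}}\,X^{5/6}.
\]
\end{theorem}

Behind this count is a statement about how far apart two curves with the same
torsion must be. We call $E'/\QQ$ an \cdef{$N$-partner} of $E$ if
$E'[N]\cong E[N]$ as Galois modules and $E'\not\cong E$. A property holds for
\cdef{almost all} $E\in\EE(X)$ if it fails for $o(X^{5/6})$ of them.

\begin{theorem}\label{thm:main}
Fix $\varepsilon>0$. Almost all $E\in\EE(X)$ have both of the following
properties:
\begin{enumerate}[(i)]
\item for every $N\geq3$, every $N$-partner of $E$ has height greater than
$X^{3-\varepsilon}$;
\item $E$ has a $3$-partner of height at most $X^{3+\varepsilon}$.
\end{enumerate}
\end{theorem}

The gap widens quickly with the modulus. For a prime $p$, put
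\[
 \kappa_p\coloneqq\frac{p^2-1}{4\log p},\qquad\text{so that}\quad
 \kappa_5=3.72\ldots,\quad\kappa_7=6.16\ldots,\quad\kappa_{11}=12.51\ldots.
\]

\begin{theorem}\label{thm:primes}
For almost all $E\in\EE(X)$ the following holds. For every prime $p\geq5$, every
$p$-partner of $E$ has height greater than $X^{\min(\kappa_p,\,\log X)}$.
\end{theorem}

\begin{corollary}\label{cor:abc}
For almost all $E\in\EE(X)$, every $p$-partner $E'$ of $E$ with $p\geq11$ prime
satisfies $\Ht(E')\geq\cond(E')^{6.1}$, where $\cond$ is the conductor. If the
$abc$ conjecture holds, then almost all $E\in\EE(X)$ have no $p$-partner for any
prime $p\geq11$.
\end{corollary}

\begin{remark}
Only the last sentence of Corollary~\ref{cor:abc} is conditional. We cannot
exclude partners of very large height unconditionally, and for $p=7$ we cannot
exclude them even under $abc$.
\end{remark}

\subsection{History and motivation}
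Mazur \cite{Mazur} asked whether non-isogenous curves can be congruent modulo an
integer $N\geq7$. The Frey--Mazur conjecture predicts that they cannot when $N$
is a large prime. It is open over $\QQ$, while its analogue over complex function
fields is a theorem of Bakker and Tsimerman \cite{BT}. For small moduli there are
many congruences. Rubin and Silverberg \cite{RS} wrote down one-parameter
families of $3$- and $5$-partners of any given curve, and there are infinitely
many non-isogenous congruent pairs modulo $7$, $11$ and $13$; see
\cite{Fisher1,Fisher2}. Among curves of conductor at most $500000$, Cremona and
Freitas \cite{CF} found such pairs for each prime $p\leq17$ and for no larger
prime. So the words ``almost all'' are needed in Corollary~\ref{cor:abc}.

The torsion of a \emph{single} typical curve is well understood through work of
Duke \cite{Duke} and Jones \cite{Jones}, who used the large sieve to show that
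the Galois action is as large as possible. For fixed $N$, Hilbert irreducibility
also shows that almost no \emph{pair} of curves is congruent modulo $N$. This is
far from Theorem~\ref{thm:main}. There are about $X^{5/3}$ pairs, and a set of
only $X^{5/6}$ of them could involve every curve. The same difficulty arises
whenever one counts the distinct fields in a family. Lower bounds were obtained
by D\`ebes \cite{Debes} for specializations of covers of the line, and by Ray
\cite{Ray} for division fields of elliptic curves. We know of no earlier
asymptotic formula in the latter case.

Several known techniques enter our proofs. Bhargava, Shankar and Wang \cite{BSW}
recover a typical monic polynomial from the short integers in its number field.
In \cite{APG} a typical binary form is recovered in the same way from a Galois
closure, whose short integers lie at the bottom of a filtration by degree.
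Section~\ref{sec:small} applies this technique to the filtration of a division
field by the weight of modular forms. For larger moduli we work on the surfaces
studied by Kani and Schanz \cite{KS}, whose singular points at infinity are also
central in \cite{BT}. There we use Runge's method, which Bilu and Parent
\cite{BP} applied to modular curves. We need it in the form that imposes
vanishing at points of a surface, as in Garc\'ia-Fritz and Pasten \cite{GP}. Like
D\`ebes, we then count coincidences using a uniform version of Hilbert's theorem
that goes back to \cite{SZ,Walkowiak}.

\subsection{Background}
For an equation $y^2=x^3+Ax+B$ we write $D\coloneqq4A^3+27B^2$, so that
$j=6912A^3/D$. Primed letters refer to a second curve $E'$. \cdef{Scaling} by $u$
replaces $(x,y,A,B)$ with $(u^2x,u^3y,u^4A,u^6B)$. Curves over $\QQ$ are always
given by the equation fixed above, which is minimal at every prime $\ell\geq5$.
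Implied constants are absolute.

We take the \cdef{Tate curve} in the form
\[
 \Tate(q):\quad y^2=x^3-27E_4(q)x+54E_6(q).
\]
Over $\CC$ or $\CC_\ell$, with $0<|q|<1$, its points form the multiplicative
group modulo $q^\ZZ$, and
\begin{equation}\label{eq:tate}
 x(u)=3+36\sum_{n\in\ZZ}\frac{q^nu}{(1-q^nu)^2}
 -72\sum_{n\geq1}\frac{q^n}{(1-q^n)^2};
\end{equation}
see \cite[Chapter V]{Silverman}. If $t^N=q$ and $\zeta$ is a primitive $N$th root
of unity, then the $N$-torsion points are the $\zeta^it^k$.

\begin{lemma}\label{lem:size}
Let $P\neq0$ be an $N$-torsion point on $y^2=x^3+Ax+B$.
\begin{enumerate}[(a)]
\item $N^2x(P)$ is integral over $\ZZ[A,B]$.
\item If the curve is $\Tate(q)$ with $q\in\CC$ and $|q|\leq1/e$, then
$|x(P)|\ll N^2$.
\item For any $A,B\in\CC$, we have $|x(P)|\ll N^2\max(|A|^3,|B|^2)^{1/6}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The square of the $N$th division polynomial lies in $\ZZ[A,B,x]$ and has leading
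coefficient $N^2$. This gives (a).

For (b), let $u=\zeta^it^k$ with $0\leq k<N$. Since $z/(1-z)^2$ is invariant
under $z\mapsto1/z$, the first sum in \eqref{eq:tate} is the sum of this function
over $z=q^nu$ with $n\geq0$ and $z=q^n/u$ with $n\geq1$. Each such $z$ is a
nontrivial $N$th root of unity or satisfies $|z|\leq e^{-1/N}$. Thus
$|1-z|\gg1/N$. Also $\sum|z|\ll1$, and (b) follows.

Every complex equation is obtained by scaling some $\Tate(q)$ with
$|q|\leq e^{-\pi\sqrt3}$. As $E_4$ and $E_6$ have no common zero on this disc,
the scaling factor is $\ll\max(|A|^3,|B|^2)^{1/12}$. So (c) follows from (b).
\end{proof}

\subsection{Strategy of proof}
Almost all $E\in\EE(X)$ have the following two properties (see
Section~\ref{sec:special}):
\begin{enumerate}[(a)]
\item the Galois group acts on $E[p]$ through all of $\GL_2(\FF_p)$, for every
prime $p$;
\item the primes that divide $D$ exactly once have product at least $X/\log X$.
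\end{enumerate}
Let $\phi\colon E[N]\to E'[N]$ be a Galois isomorphism. Multiply a modular form
evaluated on $E$ by one evaluated on $E'$, with level structures matched by
$\phi$, and sum over the level structures. The sum is Galois invariant, and its
size is governed by the weights. If the product vanishes at the appropriate
cusps, then the sum is also divisible by the primes in (b). When $E'$ is not too
large, the sum must therefore be zero.

For $N=3$ and $N=4$, forms of small weight give enough equations to force
$E'\cong E$ (Section~\ref{sec:small}). For a prime $p\geq5$, the triple
$(E,E',\phi)$ is a rational point on a surface of degree about $p^3/2$ over the
$(j,j')$-plane. At the primes in (b), this point can approach only $(p-1)/2$ of
the points at infinity (Section~\ref{sec:surface}). We can thus afford a form
that vanishes at all of them to an order much larger than its weight
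(Section~\ref{sec:auxiliary}). This confines the triples to a curve on the
surface. Components of degree at least two over the $j$-line account for few
$E$. Components of degree one come from self-maps of the modular curve $X(p)$,
and these are easy to control (Section~\ref{sec:unique}). All of this is uniform
enough in $p$ to leave only very large primes, which an isogeny estimate
excludes.

\section{Levels three and four}\label{sec:small}

\subsection{Setup}
In this section we prove an inequality that holds for individual curves. Write
$\rad(D)$ for the product of the primes dividing $D$.

\begin{theorem}\label{thm:small}
Let $N\in\{3,4\}$, let $E/\QQ$ satisfy $AB\neq0$, and let $E'$ be an $N$-partner
of $E$. Then
\[
 \Ht(E)^9\,\Ht(E')\gg\rad(D)^{12}.
\]
\end{theorem}

Let $G=\SL_2(\ZZ/N\ZZ)$ and $w=|G|/24$. Thus $w=1$ for $N=3$, and $w=2$ for
$N=4$. Given a primitive $N$th root of unity $\zeta$, consider pairs $(E,\beta)$
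made of a complex short Weierstrass equation and a basis
$\beta\colon(\ZZ/N\ZZ)^2\to E[N]$ with Weil pairing $\zeta$. We regard modular
forms of weight $k$ on $\Gamma(N)$ as functions of such pairs that are multiplied
by $u^k$ under scaling by $u$. They form a space $M_k=M_k(\zeta)$, on which $G$
acts by $(\gamma f)(E,\beta)=f(E,\beta\gamma)$. Let $S_k\subseteq M_k$ be the
subspace of cusp forms.

The modular curve $X(N)$ is a projective line, and its Hodge bundle has degree
$w$. Hence $M_k$ is the space of binary forms of degree $wk$. In particular, $A$
and $B$ are coprime binary forms of degrees $4w$ and $6w$. The form $D$ vanishes
to order $N$ at each cusp and nowhere else. Therefore
\[
 D=g_0^N\quad\text{for some }g_0\in M_{12/N},
 \qquad\text{and}\qquad S_k=g_0M_{k-12/N}.
\]

For $a,b\in(\ZZ/N\ZZ)^2$ with $a,b,a+b\neq0$, let $\lambda_{a,b}$ be the
\cdef{slope} of the line through $\beta(a)$ and $\beta(b)$, taken to be the
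tangent if $a=b$. Its square is $x(\beta(a))+x(\beta(b))+x(\beta(a+b))$. So it
lies in $M_1$, and by Lemma~\ref{lem:size} its values on a curve $E/\QQ$ satisfy
\begin{equation}\label{eq:slopes}
 N\lambda_{a,b}\text{ is an algebraic integer},\qquad
 |\lambda_{a,b}|\ll\Ht(E)^{1/12}.
\end{equation}

\begin{lemma}\label{lem:weight-one}
The representation $M_1(\zeta)$ of $G$ is irreducible, is spanned by slopes, and
is not isomorphic to $M_1(\zeta^{-1})$.
\end{lemma}
\begin{proof}
Its dimension is $w+1\leq3$. If it were reducible, it would contain an invariant
line, and $G$ would preserve an effective divisor of degree $w\leq2$ on $X(N)$.
But $G/\{\pm1\}$ is $A_4$ or $S_4$, and its orbits on $\PP^1$ have at least four
points. The slopes span an invariant subspace. It is nonzero because, for a basis
$P,Q$, the lines joining $P$ to $Q$ and to $-Q$ cannot both be horizontal.

The matrix $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ fixes a
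cusp, and acts on expansions there by $q^{1/N}\mapsto\omega q^{1/N}$ for a
primitive $N$th root of unity $\omega$. Elements of $M_1$ vanish at that cusp to
orders $0,\dots,w$, so the eigenvalues of the matrix are
$1,\omega,\dots,\omega^w$. Negating one basis vector identifies $M_1(\zeta^{-1})$
with $M_1(\zeta)$ and inverts the matrix. The set of eigenvalues is not closed
under inversion, which proves the last claim.
\end{proof}

\subsection{Recognizing forms of weight one}
Fix $(E,\beta)$ with $AB\neq0$. Let $\Omega$ be the space of functions
$\psi\colon G\to\CC$ with $\psi(-\gamma)=-\psi(\gamma)$. It has dimension $12w$
and carries the nondegenerate pairing $\sum_\gamma\psi_1(\gamma)\psi_2(\gamma)$.
A form $f$ of odd weight gives an element
$\ev(f)\colon\gamma\mapsto f(E,\beta\gamma)$ of $\Omega$.

\begin{lemma}\label{lem:orthogonal}
The map $\ev$ is injective on $M_1$. An element of $\Omega$ that is orthogonal to
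$\ev(S_7)$ and $\ev(S_9)$ lies in $\ev(M_1)$.
\end{lemma}
\begin{proof}
Since $AB\neq0$, the pairs $(E,\beta\gamma)$ give $12w$ distinct points of
$X(N)$, none of them a cusp. The space $S_{13}$ consists of $g_0$ times the
binary forms of degree $9$ if $N=3$, or of degree $20$ if $N=4$. Both degrees are
less than $12w$. So $\ev$ is injective on $M_1$ and on $S_{13}$, and
$\dim M_1+\dim S_{13}=12w$.

For $f\in M_1$ and $g\in S_{13}$, the sum $\sum_\gamma\gamma(fg)$ is a cusp form
of weight $14$ and level one, so it is zero. Thus $\ev(M_1)$ is the orthogonal
complement of $\ev(S_{13})$. Finally, the ideal generated by the coprime forms
$A$ and $B$ contains all binary forms of degree at least $10w-1$. Hence
$S_{13}=AS_9+BS_7$. As $A$ and $B$ do not depend on $\gamma$, we get
$\ev(S_{13})=\ev(S_9)+\ev(S_7)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:small}}
Let $\phi\colon E[N]\to E'[N]$ be a Galois isomorphism. Choose a basis $\beta$ of
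$E[N]$ with pairing $\zeta$, and let $\zeta'\in\{\zeta,\zeta^{-1}\}$ be the
pairing of $\phi\beta$. By Lemma~\ref{lem:weight-one}, every modular form is a
polynomial in the slopes. The slopes and $g_0$ have algebraic $q$-expansions, so
$g_0$ is such a polynomial with coefficients in a number field $K\ni\zeta$ that
depends only on $N$.

Let $\lambda$ be a slope, and let $g$ be a form of weight $7$ or $9$ that is the
product of $g_0$ and a monomial in the slopes. Put
\[
 \Sigma\coloneqq N^7\sum_{\gamma\in G}
 \lambda(E',\phi\beta\gamma)\,g(E,\beta\gamma).
\]
The group $\Gal(\bar\QQ/K)$ permutes the terms, so $\Sigma\in K$. Each term is an
$N$th root of $D$ times a product of at most seven slopes. By \eqref{eq:slopes},
$\Sigma$ is an integer of $K$ that lies in every prime ideal dividing $D$. Its
norm is thus divisible by $\ell^{[K:\QQ]}$ for every prime $\ell\mid D$
unramified in $K$. Also by \eqref{eq:slopes}, every conjugate of $\Sigma$ is
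$\ll\Ht(E)^{9/12}\Ht(E')^{1/12}$. If some $\Sigma$ is nonzero, the theorem
follows.

Suppose that every $\Sigma$ is zero. The forms $g$ span $S_7$ and $S_9$. By
Lemma~\ref{lem:orthogonal}, there is a unique linear map
$T\colon M_1(\zeta')\to M_1(\zeta)$ such that
\[
 f(E',\phi\beta\gamma)=(Tf)(E,\beta\gamma)
 \qquad\text{for all }f\in M_1(\zeta')\text{ and }\gamma\in G.
\]
By uniqueness, $T$ commutes with $G$. It is nonzero because $M_1$ has no base
point. Lemma~\ref{lem:weight-one} and Schur's lemma show that $\zeta'=\zeta$ and
that $T$ is a scalar. Since $M_1$ embeds $X(N)$ in projective space, the pairs
$(E,\beta)$ and $(E',\phi\beta)$ give the same point of $X(N)$. So $\phi$ is the
restriction of an isomorphism $\iota\colon E\to E'$ over $\bar\QQ$. Each Galois
conjugate of $\iota$ is $\pm\iota$ and agrees with $\iota$ on $E[N]$, so it
equals $\iota$. Thus $E\cong E'$ over $\QQ$, a contradiction.
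\hfill$\square$

\subsection{The Hessian}
A classical construction shows that Theorem~\ref{thm:small} is sharp.

\begin{lemma}\label{lem:hessian}
If $A\neq0$, then $E'\colon y^2=x^3-27Bx^2-27A^3x$ is an elliptic curve with
$E'[3]\cong E[3]$ and $\Ht(E')\ll\Ht(E)^3$.
\end{lemma}
\begin{proof}
The discriminant of $E'$ is a nonzero constant times $A^6D$. Translating $x$ by
$9B$ gives the coefficients $-27A^3-243B^2$ and $-243A^3B-1458B^3$, and hence the
height bound. The Hessian of $E$ is the plane cubic
\[
 3xy^2+3Ax^2+9Bx-A^2=0.
\]
The map $(x,y)\mapsto(3A^2/x,\,9A^2y/x)$ is birational from it to $E'$, so it is
smooth and isomorphic to $E'$. A smooth cubic and its smooth Hessian have the
same nine flexes. With $(0:1:0)$ as origin, the flexes are the $3$-torsion points
of both curves, and both group laws on them are given by collinearity.
\end{proof}

\section{Special curves}\label{sec:special}

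Let $\nu(E)$ be the product of the primes $\ell\geq5$ with $\ord_\ell(D)=1$. Such
a prime does not divide $AB$. Let $\EE'(X)$ be the set of $E\in\EE(X)$ such that
$\nu(E)\geq X/\log X$ and the mod $p$ representation of $E$ is surjective for
every prime $p$. We show that almost all curves lie in $\EE'(X)$.

\subsection{Curves with small Galois image}

\begin{lemma}[Duke \cite{Duke}]\label{lem:duke}
For almost all $E\in\EE(X)$, the mod $p$ representation of $E$ is surjective for
every prime $p$.
\end{lemma}

Such a curve has no rational isogeny of prime degree. So none of its partners is
isogenous to it over $\QQ$.

\subsection{Curves whose discriminant is small or far from squarefree}

\begin{lemma}\label{lem:sieve}
Almost all $E\in\EE(X)$ satisfy $\nu(E)\geq X/\log X$.
\end{lemma}
\begin{proof}
We count among all integer pairs $(A,B)$ with $\max(4|A|^3,27B^2)\leq X$, and
discard the $O(X^{1/2})$ pairs with $ABD=0$. Fix $Q\geq3$, and suppose that
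$\ell^2\mid D$ for a prime $\ell>Q$. Then $\ell\leq\sqrt{2X}$. If $\ell\mid A$,
then $\ell\mid B$, which leaves $O(X^{5/6}/\ell^2)$ pairs. If $\ell\nmid A$, then
$B$ lies in one of at most two classes modulo $\ell^2$, which leaves
$O(X^{5/6}/\ell^2+X^{1/3})$ pairs. The sum over $\ell$ is
$O(X^{5/6}/Q+X^{5/6}/\log X)$.

The locus $D=0$ has measure zero over $\mathbf R$ and over each $\ZZ_\ell$.
Hence the limiting proportion of pairs with $|D|<X/k$, or with $\ell^k\mid D$ for
some prime $\ell\leq Q$, tends to zero as $k\to\infty$. All remaining pairs have
$\nu(E)\geq X/(k\,Q!^{\,k})$. Let $X$, then $k$, and then $Q$ tend to infinity.
\end{proof}

\section{The surface of congruences}\label{sec:surface}

Fix a prime $p\geq5$ and an element $\delta\in\FF_p^\times$. Put
\[
 m\coloneqq(p^2-1)/2,\qquad d\coloneqq|\PSL_2(\FF_p)|=pm.
\]
A \cdef{triple} $(E,E',\phi)$ consists of two short Weierstrass equations in
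characteristic zero and an isomorphism $\phi\colon E[p]\to E'[p]$ that raises the
Weil pairing to the power $\delta$. It is a \cdef{congruence} if $E$ and $E'$ are
curves over $\QQ$ and $\phi$ is Galois equivariant.

\subsection{The surface and its functions}
Let $U=\mathbf A^1_\QQ\smallsetminus\{0,1728\}$, and choose a short Weierstrass
equation $\mathsf E_j$ over $U$ with invariant $j$. Let $Z\to U\times U$ be the
finite \'etale cover of degree $d$ that parametrizes triples
$(\mathsf E_j,\mathsf E_{j'},\phi)$, with $\phi$ taken up to sign. It is
geometrically irreducible, since the geometric monodromy of $\mathsf E_j[p]$
surjects onto $\PSL_2(\FF_p)$. A curve with $AB\neq0$ is a quadratic twist of
$\mathsf E_j$. So a congruence with $ABA'B'\neq0$ gives a point of $Z(\QQ)$.

For a triple and an integer $0\leq i<m$, define
\[
 W_i\coloneqq(AB)^i\,A'B'\sum_{0\neq P\in E[p]}
 \bigl(p^2x(P)\bigr)^i\cdot p^2x(\phi P).
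\]
Scaling the two equations by $u$ and $u'$ multiplies $W_i$ by $u^{12i}u'^{12}$.
Accordingly, we give $W_i$ the degree $(i,1)$. We give $A^3$ and $D$ the degree
$(1,0)$, and $A'^3$ and $D'$ the degree $(0,1)$. A \cdef{monomial} is a product
of these quantities. A \cdef{form of degree $(a,a')$} is an integer linear
combination $F$ of monomials of that degree. Then
\[
 \tilde F\coloneqq F/(D^aD'^{a'})
\]
is a regular function on $Z$ defined over $\QQ$.

\begin{lemma}\label{lem:forms}
\hfill
\begin{enumerate}[(a)]
\item At a congruence, a monomial of degree $(a,a')$ is an integer of absolute
value at most $p^{O(a+a')}\Ht(E)^a\Ht(E')^{a'}$.
\item The functions $\tilde W_i$ separate the points of each geometric fiber of
$Z\to U\times U$.
\item There are monomials $e_1,\dots,e_d$ of degree $(md,d)$ such that the
$\tilde e_i$ form a basis of $\QQ(Z)$ over $\QQ(j,j')$.
\item If $F$ has degree $(a,a')$, then the characteristic polynomial of
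$\tilde F$ over $\QQ(j,j')$ has coefficients in $\QQ[j,j']$, of total degree at
most $d(a+a')$.
\end{enumerate}
\end{lemma}
\begin{proof}
At a congruence, $W_i$ is Galois invariant. So (a) follows from
Lemma~\ref{lem:size}.

The coordinate $x(P)$ takes $m$ distinct values. By Vandermonde's determinant,
the $W_i$ determine $x(\phi P)$ for every $P$. If $\phi_1P=\pm\phi_2P$ for every
$P$, then $\phi_1=\pm\phi_2$, because a group is not the union of two proper
subgroups. This proves (b).

By (b), the $\tilde W_i$ generate $\QQ(Z)$ over $\QQ(j,j')$. The span of the
products of at most $k$ of them grows strictly with $k$ until it is the whole
field. So there is a basis made of products of fewer than $d$ of them.
Multiplying the corresponding monomials by powers of $D$ and $D'$ gives (c).

For (d), take $A,B,A',B'$ to be indeterminates. The $k$th elementary symmetric
function of the $d$ values of $F$ lies in $\QQ(A,B,A',B')$. It is integral over
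$\QQ[A,B,A',B']$, so it is a polynomial. By scaling, it is bihomogeneous of
degree $(ka,ka')$ in $(A^3,D)$ and $(A'^3,D')$. Now divide by $D^{ka}D'^{ka'}$.
\end{proof}

\subsection{Expansions at infinity}
Let $t,t'$ be variables and let $\zeta$ be a primitive $p$th root of unity. For
$v\in\FF_p^\times$, define
\[
 \phi_v\colon\Tate(t^p)[p]\to\Tate(t'^p)[p],\qquad
 \zeta^it^k\mapsto\zeta^{i\delta/v}\,t'^{kv}.
\]
This gives a triple. Let $F_v(t,t')$ be the value of a form $F$ on it, and note
that $F_{-v}=F_v$. Let $b(v)\in\{1,\dots,p-1\}$ be the residue of $\delta/v^2$.

\begin{lemma}\label{lem:expansion}
The series $F_v$ lies in $\ZZ[[t,t']]$, and involves only terms $t^rt'^s$ with
$r+b(v)s\equiv0\pmod p$. If $F$ is a monomial of degree $(a,a')$, then the
coefficient of $t^rt'^s$ has absolute value at most $p^{O(a+a')}e^{(r+s)/p}$.
\end{lemma}
\begin{proof}
By \eqref{eq:tate}, we have $p^2x(\zeta^it^k)\in\ZZ[\zeta][[t]]$. Replacing
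$\zeta$ by a conjugate permutes the terms of the sum defining $W_i$, so the
coefficients of $F_v$ lie in $\ZZ$. The substitution
$(t,t')\mapsto(\zeta t,\zeta^{b(v)}t')$ also permutes these terms, since
$b(v)v\equiv\delta/v$, and it fixes $A,B,A',B'$. This gives the congruence. The
bound follows from Lemma~\ref{lem:size}(b) and Cauchy's estimate on
$|t|=|t'|=e^{-1/p}$.
\end{proof}

For an integer $V\geq0$, we say that $F$ has \cdef{order at least $V$} if, for
every $v$, each term $t^rt'^s$ of $F_v$ satisfies $r+b(v)s\geq pV$.

\begin{lemma}\label{lem:divisible}
Let $(E,E',\phi)$ be a congruence, and let $\ell\neq p$ be a prime dividing
$\nu(E)$. Then $E'$ has multiplicative reduction at $\ell$, and
$\ell\nmid ABA'B'$. If $F$ has order at least $V$, then
$\ell^V\mid F(E,E',\phi)$.
\end{lemma}
\begin{proof}
The curve $E$ has multiplicative reduction at $\ell$, with a Tate parameter $q$
of valuation $1$. So inertia acts on $E[p]$, and hence on $E'[p]$, through a
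unipotent group of order $p$. If $E'$ had potentially good reduction, this order
would divide $12$. If $E'$ had additive and potentially multiplicative reduction,
some element of inertia would have the eigenvalue $-1$. Thus $E'$ has
multiplicative reduction. Call its Tate parameter $q'$. Both equations are
minimal at $\ell$, so $\ell\nmid ABA'B'$. They are therefore obtained from
$\Tate(q)$ and $\Tate(q')$ by scaling with units in an unramified extension of
$\QQ_\ell$.

The map $\phi$ sends $\mu_p$ to $\mu_p$, as these are the subgroups fixed by
inertia. Choose $t$ with $t^p=q$. Then $\phi(t)=t'^v$ for some
$v\in\FF_p^\times$ and some $t'$ with $t'^p=q'$. The condition on the Weil
pairing forces $\phi=\phi_v$. Put $b'=\ord_\ell(q')$. An element of inertia
sending $t$ to $\zeta t$ sends $t'$ to $\zeta^{b'}t'$. Equivariance of $\phi$
gives $b'v\equiv\delta/v\pmod p$. So $b'\equiv b(v)$, and therefore
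$b'\geq b(v)$.

Now $F(E,E',\phi)$ is a unit times the convergent series $F_v(t,t')$. This series
has integer coefficients, and each of its terms has valuation at least
$(r+b's)/p\geq V$.
\end{proof}

\section{The auxiliary form}\label{sec:auxiliary}

We keep $p$ and $\delta$ fixed, and put
\[
 V\coloneqq p^9,\qquad\eta\coloneqq\frac1{100\log p}.
\]

\begin{lemma}\label{lem:auxiliary}
There is a form $F$, of some degree $(a,a')$, such that:
\begin{enumerate}[(i)]
\item $\tilde F\neq0$, and $F$ has order at least $V$;
\item $a+\kappa_pa'\leq(1-\eta)V$;
\item the absolute values of the coefficients of $F$ have sum at most
$\exp(O(V\log^2p))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put
\[
 a_0=\left\lceil\frac{(1-2\eta)V}{2}\right\rceil,\qquad
 a_0'=\left\lceil\frac{(1-2\eta)V}{2\kappa_p}\right\rceil,\qquad
 (a,a')=(a_0+md,\ a_0'+d).
\]
Then $a+\kappa_pa'\leq(1-2\eta)V+p^5$. Since $p^5\leq\eta V$, this gives (ii). In
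particular $a+a'\leq V$. We look for $F$ among the integer combinations of the
monomials
\[
 e_i\cdot A^{3k}D^{a_0-k}\cdot A'^{3k'}D'^{a_0'-k'}
 \qquad(1\leq i\leq d,\quad0\leq k<a_0,\quad0\leq k'<a_0').
\]
By Lemma~\ref{lem:forms}(c), every nontrivial combination has $\tilde F\neq0$.
Since $\kappa_p=d/(2p\log p)$, the number of unknown coefficients is
\[
 n_1=d\,a_0a_0'\geq(1-2\eta)^2\,\frac{pV^2}{2}\log p
 \geq\frac{pV^2}{2}(\log p-0.04).
\]

Next we count the conditions. By Lemma~\ref{lem:expansion}, for a given $v$ we
need only remove the terms with $r+b(v)s=pk$ for some $0\leq k<V$. Their number
is at most
\[
 \sum_{k=0}^{V-1}\left(\frac{pk}{b(v)}+1\right)\leq\frac{pV(V+1)}{2b(v)}.
\]
As $v$ runs over $\FF_p^\times/\{\pm1\}$, the $b(v)$ are $(p-1)/2$ distinct
positive integers. Using $1/b\leq\log\frac{2b+1}{2b-1}$ for $b\geq2$, we find
\[
 \sum_{\pm v}\frac1{b(v)}\leq1+\log\frac p3\leq\log p-0.09.
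\]
So the total number of conditions is
\[
 n_2\leq\frac{pV^2}{2}(\log p-0.08).
\]
They are homogeneous linear equations whose coefficients, by
Lemma~\ref{lem:expansion}, are integers of size at most $C=p^{O(V)}$. Siegel's
lemma \cite[\S2.9]{BG} gives a nonzero integer solution of size at most
$(n_1C)^{n_2/(n_1-n_2)}$. The exponent is at most $25\log p$, and (iii) follows.
\end{proof}

For each $p$ and $\delta$, we fix one such form $F$. It does not depend on $X$.

\begin{proposition}\label{prop:vanishing}
Let $X$ exceed a suitable absolute constant, and suppose that
$\log p\leq(\log X)^{1/4}$. Every congruence $(E,E',\phi)$ with $E\in\EE'(X)$ and
$\Ht(E')\leq X^{\kappa_p}$ gives a point of $Z(\QQ)$ at which $\tilde F$
vanishes.
\end{proposition}
\begin{proof}
Since $\nu(E)>p$, some prime $\ell\neq p$ divides $\nu(E)$. By
Lemma~\ref{lem:divisible}, $ABA'B'\neq0$, so we get a point of $Z(\QQ)$. The same
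lemma shows that the integer $F(E,E',\phi)$ has a divisor of size at least
$(X/(p\log X))^V$. On the other hand, Lemmas~\ref{lem:forms}(a) and
\ref{lem:auxiliary} give
\[
 |F(E,E',\phi)|\leq\exp(O(V\log^2p))\,X^{(1-\eta)V}.
\]
If this integer were nonzero, we would have $\eta\log X\ll\log^2p+\log\log X$.
The left side is $\gg(\log X)^{3/4}$ and the right side is $\ll(\log X)^{1/2}$,
which is impossible for large $X$.
\end{proof}

\section{Uniqueness of elliptic curves}\label{sec:unique}

It remains to count rational points on the curve $\tilde F=0$. We use the
following uniform Bombieri--Pila bound of Castryck, Cluckers, Dittmann and Nguyen
\cite[Theorem 3]{CCDN}. An affine plane curve of degree $n$ that is irreducible
over $\QQ$ has
\begin{equation}\label{eq:bp}
 O\bigl(n^3Y^{1/n}(\log Y+n)\bigr)
\end{equation}
integer points with coordinates bounded by $Y\geq1$. The next lemma is deduced
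from it by the substitution used in \cite{SZ,Walkowiak}. The height of a rational
number is the larger of the absolute values of its numerator and denominator.

\begin{lemma}\label{lem:hilbert}
Let $k,Y\geq2$. Let $\Phi\in\QQ[S,T]$ be nonzero, of total degree at most $k$,
and without irreducible factors of degree one in $T$. Then there are at most
$k^{O(1)}Y^{1/2}\log Y$ integers $|s|\leq Y$ for which $\Phi(s,T)$ has a rational
root of height at most $Y^k$.
\end{lemma}
\begin{proof}
We may assume that $\Phi$ is irreducible, of degree $n\geq2$ in $T$, and that
there are more than $k^2$ points to be counted. Vanishing at $k^2+1$ of them is a
linear system in the coefficients of a polynomial of degree at most $\deg\Phi$.
By Cramer's rule, it has a nonzero integer solution of size at most
$Y^{k^{O(1)}}$. By B\'ezout's theorem, this solution is a scalar multiple of
$\Phi$, and we replace $\Phi$ by it.

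Let $\Phi_n(S)$ be the coefficient of $T^n$. The polynomial
$\Phi^*(S,T)=\Phi_n^{n-1}\Phi(S,T/\Phi_n)$ has integer coefficients and degree at
most $k^2$, and it is irreducible and monic in $T$. Each $s$ to be counted, apart
from the roots of $\Phi_n$, extends to an integer zero $(s,\tau)$ of $\Phi^*$.
Here $|\tau|\leq Y^L$ for an integer $L$ with $k^2<L\leq k^{O(1)}$. Then
$(s,\tau-s^L)$ is an integer zero of $\Phi^*(S,T+S^L)$ of size at most $2Y^L$.
This last polynomial is irreducible of degree exactly $nL$, so \eqref{eq:bp}
finishes the proof.
\end{proof}

The components that this lemma cannot treat are rational sections of the first
projection $Z\to U$.

\begin{lemma}\label{lem:sections}
Suppose that the first projection $Z\to U$ has a rational section, on which
$j'=R(j)$. Then either $R(j)=j$, or $p=5$ and $\deg R\geq7$.
\end{lemma}
\begin{proof}
Let $\mathcal F$ be the field generated over $\CC(j)$ by the $x$-coordinates of
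the nonzero points of $\mathsf E_j[p]$. It is the function field of $X(p)$. It is
Galois over $\CC(j)$ with group $\PSL_2(\FF_p)$, and is ramified exactly over
$0$, $1728$ and $\infty$, with indices $3$, $2$ and $p$.

The section gives an isomorphism $\mathsf E_j[p]\to\mathsf E_{R(j)}[p]$ that is
Galois equivariant up to sign. So $\mathcal F$ is also generated over $\CC(j)$ by
the $x$-coordinates of $\mathsf E_{R(j)}[p]$. In particular, $R$ is not constant.
These coordinates generate over $\CC(R)$ a subfield
$\mathcal F'\subseteq\mathcal F$, which is again a function field of $X(p)$. It
has index $\deg R$ and is stable under $\Gal(\mathcal F/\CC(j))$.

If $p\geq7$, then $X(p)$ has genus at least $3$, and the Riemann--Hurwitz formula
gives $\deg R=1$. If $p=5$, then the ramification divisor of
$\mathcal F/\mathcal F'$ has degree $2\deg R-2$. It is invariant under
$\PSL_2(\FF_5)$, whose orbits on $X(5)$ have at least $12$ points. So $\deg R=1$
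or $\deg R\geq7$. Finally, if $\deg R=1$, then comparing ramification indices
shows that $R$ fixes $0$, $1728$ and $\infty$.
\end{proof}

\begin{proposition}\label{prop:few}
Let $X$ exceed a suitable absolute constant, and let $p\geq5$ satisfy
$\log p\leq(\log X)^{1/4}$. At most $p^{O(1)}X^{2/3}$ curves $E\in\EE'(X)$ have a
$p$-partner of height at most $X^{\kappa_p}$.
\end{proposition}
\begin{proof}
We may fix $\delta$. By Proposition~\ref{prop:vanishing}, each such curve and its
partner give a rational point on the curve $\mathcal C\subset Z$ defined by
$\tilde F=0$. Let $\Psi(j,j')$ be the norm of $\tilde F$. By
Lemma~\ref{lem:forms}(d), it is a nonzero polynomial of degree at most $dV$. We
sort the $\QQ$-irreducible components of $\mathcal C$ by their degree over the
$j$-line. These degrees add up to at most $n\coloneqq d^2V$.

\emph{Degree zero.} On such a component, $j$ takes values $j_0$ for which
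$\Psi(j_0,j')$ vanishes identically. There are at most $dV$ of these. Each
accounts for $O(X^{1/3})$ curves, since $j_0$ and $A$ determine $B$ up to sign.

\emph{Degree one.} We claim that these components contribute nothing. Apply
Lemma~\ref{lem:sections}. If $R(j)=j$, then $E'$ is the twist of $E$ by a
nontrivial quadratic character $\chi$. Every $\sigma$ with $\chi(\sigma)=-1$ then
has trace zero on $E[p]$. By surjectivity, the images of these $\sigma$ include
all matrices of nonsquare determinant. Some of those have nonzero trace, a
contradiction.

If $p=5$ and $\deg R\geq7$, then $R$ belongs to a fixed finite set. The
denominator of $j$ is divisible by $\nu(E)$, so the height of $j'=R(j)$ is
$\gg(X/\log X)^7$. But it is also $\ll\Ht(E')\leq X^4$, which is impossible for
large $X$.

\emph{Degree at least two.} The geometric generic fiber of $\mathcal C\to U$ has
at most $n$ points. By Lemma~\ref{lem:forms}(b), they are separated by $A'^3/D'$
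and the $\tilde W_i$. So they are separated by a single linear combination $\xi$
of these functions, with integer coefficients between $0$ and $n^2$. It comes
from a form of degree $(m,1)$. By Lemma~\ref{lem:forms}(a), its values at our
rational points have height at most $X^{p^{O(1)}}$.

Let $\mathcal C_0$ be a component of degree at least two. Then $\xi$ generates
$\QQ(\mathcal C_0)$ over $\QQ(j)$. Let $\Phi\in\QQ[j,T]$ be its minimal
polynomial, scaled to be primitive. It divides the resultant, with respect to
$j'$, of $\Psi$ and the characteristic polynomial of $\xi$. This resultant is
nonzero because the characteristic polynomial is monic in $T$. Hence
$\deg\Phi\leq p^{O(1)}$ by Lemma~\ref{lem:forms}(d).

Fix $A\neq0$, substitute $j=6912A^3/(4A^3+27B^2)$, and clear denominators. This
gives a nonzero polynomial $\Phi_A(B,T)$ of degree at most $p^{O(1)}$. It has a
factor of degree one in $T$ only if $\QQ(\mathcal C_0)$ is isomorphic over
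$\QQ(j)$ to
\[
 \QQ(B)=\QQ(j)\bigl(\sqrt{3A(1728-j)/j}\,\bigr).
\]
This determines $A$ modulo rational squares. So it happens for $O(X^{1/6})$
values of $A$, which account for $O(X^{2/3})$ curves. For each of the other
$O(X^{1/3})$ values of $A$, Lemma~\ref{lem:hilbert} with $Y=X^{1/2}$ leaves at
most $p^{O(1)}X^{1/4}\log X$ values of $B$. Summing over the at most $n$
components completes the proof.
\end{proof}

For larger primes we use an argument of Masser and W\"ustholz \cite{MW}. It rests
on their isogeny estimate, which we need in the following case of
\cite[Th\'eor\`eme 1.4]{GR}. If two abelian surfaces $\mathcal A$ and
$\mathcal A'$ are isogenous over $\QQ$, then there is a $\QQ$-isogeny
$\mathcal A'\to\mathcal A$ of degree at most $\max(2,h(\mathcal A))^{O(1)}$,
where $h$ is the stable Faltings height.

\begin{lemma}\label{lem:isogeny}
If $E'$ is a $p$-partner of $E\in\EE'(X)$, then
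$p\leq\bigl(\log(X\,\Ht(E'))\bigr)^{O(1)}$.
\end{lemma}
\begin{proof}
Let $\mathcal A=E\times E'$, so that $h(\mathcal A)\ll\log(X\,\Ht(E'))$. Let
$\mathcal A'$ be its quotient by the graph of a Galois isomorphism
$E[p]\to E'[p]$. Let $\psi\colon\mathcal A'\to\mathcal A$ be an isogeny as above.
Since $E$ and $E'$ are not isogenous over $\QQ$, the composite
$\mathcal A\to\mathcal A'\to\mathcal A$ is multiplication by a pair of nonzero
integers. It kills the graph, so $p$ divides both. Its degree $p^2\deg\psi$ is
thus divisible by $p^4$, and $p^2\leq\deg\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:primes}]
By Lemmas~\ref{lem:duke} and \ref{lem:sieve}, we may restrict to $E\in\EE'(X)$.
Suppose that $E$ has a $p$-partner of height at most $X^{\min(\kappa_p,\log X)}$.
Lemma~\ref{lem:isogeny} gives $p\leq(\log X)^{O(1)}$. Summing the bound of
Proposition~\ref{prop:few} over these primes, we find at most
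$X^{2/3}(\log X)^{O(1)}$ such curves.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:abc}]
Let $E\in\EE'(X)$ satisfy the conclusion of Theorem~\ref{thm:primes}, and let
$E'$ be a $p$-partner with $p\geq11$. Write $H'=\Ht(E')$. For large $X$ we have
$H'>X^{25/2}$.

If $\ell\nmid6pD$, then $E'[p]$ is unramified at $\ell$. So $E'$ has either good
reduction at $\ell$, or multiplicative reduction with $p\mid\ord_\ell(D')$. Let
$z$ be the product of the primes of the second kind. By
Lemma~\ref{lem:divisible}, $E'$ also has multiplicative reduction at the primes
$\ell\neq p$ dividing $\nu=\nu(E)$. All its other bad primes divide $6p|D|/\nu$,
which is at most $12p\log X$. Therefore
\[
 \cond(E')\ll(p\log X)^2\,\nu z
 \qquad\text{and}\qquad
 \nu z^p\leq p|D'|\leq2pH'.
\]
Since $\nu\leq2X$, it follows that
\[
 \nu z=\nu^{1-1/p}(\nu z^p)^{1/p}\ll X^{1-1/p}H'^{1/p}
 \leq X^{10/11}H'^{1/11}\leq H'^{9/55}.
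\]
By Lemma~\ref{lem:isogeny}, $p\log X\leq(\log H')^{O(1)}$. As $55/9>6.1$, we get
$H'\geq\cond(E')^{6.1}$ for large $X$.

The $abc$ conjecture implies the generalized Szpiro inequality
$H'\ll_\varepsilon\cond(E')^{6+\varepsilon}$; see \cite[\S12.5]{BG}. Together
with the last bound, this leaves finitely many curves $E'$. None of them
satisfies $H'>X^{25/2}$ once $X$ is large.
\end{proof}

\section{Counting torsion modules and division fields}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $E\in\EE'(X)$ satisfy the conclusion of Theorem~\ref{thm:primes}. Every
$N\geq3$ is divisible by $3$, by $4$, or by a prime $p\geq5$, and an $N$-partner
is also a partner for each divisor of $N$. In the first two cases,
Theorem~\ref{thm:small} gives
\[
 \Ht(E')\gg\nu(E)^{12}X^{-9}\geq X^3(\log X)^{-12}.
\]
In the third case $\Ht(E')>X^3$ for large $X$, because
$\kappa_p\geq\kappa_5>3$. This proves (i).

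The curve in Lemma~\ref{lem:hessian} has a rational point of order $2$, and $E$
has none. So it is a $3$-partner of $E$, which proves (ii).
\end{proof}

To pass from modules to fields, write $E^*$ for the quadratic twist of $E$ by
$p^*=(-1)^{(p-1)/2}p$. Every $p$-division field contains $\sqrt{p^*}$, so $E$ and
$E^*$ have the same $p$-division field.

\begin{lemma}\label{lem:fields}
Let $p$ be odd, and let the mod $p$ representation of $E$ be surjective. If
$\QQ(E'[p])=\QQ(E[p])$, then $E[p]$ is isomorphic to $E'[p]$ or to $E'^*[p]$.
\end{lemma}
\begin{proof}
The two representations have the same kernel and the same determinant. So they
differ by an automorphism $\theta$ of $\GL_2(\FF_p)$ that preserves the
determinant. Every automorphism of $\PGL_2(\FF_p)$ is inner. After a change of
basis, we thus have $\theta(g)=\chi(g)g$ for a character $\chi$ with $\chi^2=1$.
Then $\chi$ is trivial or is the Legendre symbol of the determinant. The latter
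cuts out $\QQ(\sqrt{p^*})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
By Theorem~\ref{thm:main}, the map $E\mapsto E[N]$ is injective on $\EE(X)$ after
$o(X^{5/6})$ curves are removed. This gives the first formula.

Let $\EE_p(X)$ be the set of $E\in\EE(X)$ with $p^2\nmid A$ or $p^3\nmid B$. For
such a curve, $E^*$ has the coefficients $(p^{*2}A,p^{*3}B)$. So $E^*$ has height
$p^6\Ht(E)$ and does not lie in $\EE_p(X)$. Every curve in
$\EE(X)\smallsetminus\EE_p(X)$ is the twist of a curve in $\EE_p(X)$. Hence
$\EE(X)$ and $\EE_p(X)$ give the same set of $p$-division fields. The usual sieve
for the minimality conditions gives
\[
 |\EE_p(X)|\sim\frac{1-p^{-5}}{1-p^{-10}}\,c\,X^{5/6}
 =\frac{c}{1+p^{-5}}\,X^{5/6}.
\]

Suppose that $E\in\EE_p(X)\cap\EE'(X)$ has the same $p$-division field as a
different curve $E'\in\EE_p(X)$. By Lemma~\ref{lem:fields}, one of $E'$ and
$E'^*$ is a $p$-partner of $E$, and its height is at most $p^6X$. By
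Theorem~\ref{thm:main}, this happens for $o(X^{5/6})$ curves $E$. The second
formula follows.
\end{proof}

\end{document}
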